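\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator\hol{hol}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fin}{\mathfrak{i}}
\newcommand{\rot}{\mathsf{t}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\wt}{\widetilde}
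\newcommand{\GW}{\widetilde{GW}}

\title[Transgression and wall-crossing]{Transgression and wall-crossing for the open Gromov--Witten potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haney's open Gromov--Witten potential is a function of a weak bounding cochain on a Lagrangian, defined in the pearly model over any field of characteristic zero. We give a short proof of its wall-crossing formula, under the regularity hypotheses of the original. The dependence on the bounding cochain is handled by one identity in the bar complex, and the constant term by completing a square. The proof uses no cyclic minimal model, no weak cyclicity lemma and no $S^1$-equivariance. It also shows that the constant term needs a self-linking correction to the plain count of rooted trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A count of pseudoholomorphic disks with boundary on a Lagrangian $L\subset M$ can jump in two ways as the almost complex structure varies. A disk can split in two, or its boundary can shrink to a point. For Calabi--Yau threefolds, Fukaya~\cite{F11} removed the first kind of jump using a bounding cochain and a cyclic pairing on the de Rham complex. Solomon and Tukachinsky~\cite{ST21} extended his potential to all dimensions and to weak bounding cochains.

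Haney~\cite{H} replaced the de Rham complex by the Morse complex, which is available over any field $\Bbbk$ of characteristic zero. The cyclic pairing then gives way to an $\infty$-inner product $\phi$ coming from the open-closed map. Following Cho and Lee~\cite{CL}, the potential is $\Phi=\fm_{-1}+\Phi'$, where $\fm_{-1}$ counts pearly trees without boundary inputs and
\begin{equation}\label{potential}
\Phi'(b)=\sum_{p,q,k\geq0}\frac{1}{p+q+k+1}\,\phi_{p,q}\bigl(b^{\otimes p}\otimes\underline{\fm_k(b^{\otimes k})}\otimes b^{\otimes q}\bigr)(b).
\end{equation}
The main result of~\cite{H} is the following.

\begin{theorem}[Informal version of Theorem~\ref{main}]
Along a path of almost complex structures, the values of $\Phi$ on gauge-equivalent weak bounding cochains differ by the count $\GW$ of pseudoholomorphic spheres that meet $L$.
\end{theorem}

The proof in~\cite{H} obtains $\phi$ from the $S^1$-equivariance of the open-closed map and a comparison of two cyclic cohomologies. It then studies the boundaries of spaces of open-closed trees with $b$ inserted, regroups the resulting terms by a weak cyclicity lemma~\cite{CL}, and discards the higher ones using a cyclic minimal model~\cite{KS,CL11}. Our aim is to prove the theorem without any of these steps.

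Write $\Delta$ for the difference between the two ends of the path, and $\wt\tau$ for the coefficient of the maximum in the Morse complex of $L\times[-1,1]$. The theorem is the sum of the identities
\[
\Delta\Phi'=-\tfrac12\wt\tau\bigl(\wt\fm_2(\wt\fm_0,\wt\fm_0)\bigr),
\qquad
\Delta\fm_{-1}+\GW=\tfrac12\wt\tau\bigl(\wt\fm_2(\wt\fm_0,\wt\fm_0)\bigr).
\]
For the first, we read the denominators in~\eqref{potential} as an integral along the segment from $0$ to $b$, and find that $\Delta$ of the integrand is a derivative. The second involves no bounding cochain, and follows by completing a square.

The first argument is Chern--Simons transgression~\cite{CS74}, which Quillen~\cite{Q88} carried over to the bar construction. The closest recent work is that of Giterman and Solomon~\cite{GS26}. They construct a Chern--Simons form in a total complex of cyclic codifferential forms, and deduce gauge invariance for a general class of homotopy inner products whose data include a version of $\fm_{-1}$. Lemma~\ref{key} is an elementary relative of their construction that needs only the bar complex. The second argument follows the pattern of the cyclic case~\cite{F11,ST21}, combined with the description of pearly trees by homotopy transfer~\cite{FOOO08}.

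We keep the generality of~\cite{H}. We allow any field of characteristic zero, local systems, bulk deformations, weak bounding cochains and changes of Morse data, and we assume neither submersivity nor regularity at each time. As in~\cite{H}, the theorem is conditional on regularity hypotheses, which are discussed in Appendix~\ref{app}.

Two points in the definition of $\Phi$ have to be settled for the theorem to hold. First, $\Phi'$ depends on $\phi$ at the chain level. We give an explicit $\phi$, and the proof applies to every other choice with the normalization used in~\cite{H}. Second, no multiplicities are specified in~\cite{H} for the trees in $\fm_{-1}$, and the formula fails if each rooted tree is counted once. We therefore add a self-linking term to that count. Section~\ref{comparison} shows that a correction is necessary and that its variation is forced.

\section{The bar complex}\label{algebra}
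This section is purely algebraic. It contains every step of the proof that involves the segment from $0$ to $b$.

\subsection{\texorpdfstring{$A_\infty$}{A-infinity}-algebras}
Let $R=\Lambda_{\mathrm{nov}}[[s,t_0,\ldots,t_N]]$ be the graded Novikov ring over $\Bbbk$ used in~\cite{H}. We need only that it is graded-commutative, complete for its valuation, and contains $\mathbb{Q}$. Direct sums and tensor products are completed, and maps are continuous and right $R$-linear. Parities and Koszul signs refer to the shifted degree $|a|'=|a|-1$.

Let $\cA$ be a gapped filtered $A_\infty$-algebra over $R$. We write elements of $\bigoplus_{k\geq0}\cA[1]^{\otimes k}$ as sums of words, and put $\fm=\sum_{k\geq0}\fm_k$. The bar differential is
\[
\hd z=\sum_{z=z_1z_2z_3}(-1)^{|z_1|'}z_1\,\fm(z_2)\,z_3 .
\]
Here and below, subwords may be empty. The $A_\infty$-relations say that $\fm\hd=0$, or equivalently $\hd^{\,2}=0$. A strict unit satisfies $\fm_2(1,a)=a=(-1)^{|a|}\fm_2(a,1)$, and the other $\fm_k$ vanish on words containing it. A \emph{weak bounding cochain} is an element $b$ of degree $1$ and positive valuation with $\sum_k\fm_k(b^{\otimes k})=c\cdot1$ for some $c\in R$.

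On words of length $k\geq1$, let $\rot$ move the last letter to the front with its Koszul sign, and let $\sN=1+\rot+\cdots+\rot^{k-1}$.

\subsection{\texorpdfstring{$\infty$}{Infinity}-inner products}
Following an idea of Kontsevich and Soibelman~\cite{KS}, we encode an inner product by a single functional.

\begin{definition}\label{inner}
Let $\theta$ be an $R$-valued functional on nonempty words with $\theta\sN=0$. For words $\alpha,\beta$ of lengths $p,q$ and letters $v,w$, its \emph{inner product} is
\[
\phi_{p,q}(\alpha\otimes\underline v\otimes\beta)(w)=\sum_{\alpha=\alpha'\alpha''}\pm\,\theta(\alpha''v\beta w\alpha'),
\]
with the Koszul sign for moving $\alpha'$ to the end. Its potential $\Phi'$ is given by~\eqref{potential}.
\end{definition}

The next lemma serves only to match this with the definition in~\cite{CL11,H}. Regard a nonempty word as a Hochschild chain whose first letter is the bimodule entry. Let $\hb$ be the Hochschild differential and $\sB z=1\otimes\sN z$. A \emph{reduced negative cyclic cocycle} is a sequence of functionals $\psi_0,\psi_1,\ldots$ with $\psi_i\hb=\psi_{i+1}\sB$ that vanish whenever a letter after the first is the unit. Its $\infty$-inner product is
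\begin{equation}\label{cholee}
\psi_0(v\beta w\alpha)-\psi_0(w\alpha v\beta),
\end{equation}
where each rotation of $\alpha v\beta w$ carries its Koszul sign. We have chosen the overall sign that gives the normalization $\phi_{0,0}=\tau\fm_2$ below.

\begin{lemma}\label{match}
The expression~\eqref{cholee} is the inner product of $\theta=\psi_0(1-\rot)$. If $\psi_0(1\otimes z)=\tau(z)$ for a functional $\tau$ supported on words of length one, then $\theta=\tau\fm$.
\end{lemma}

\begin{proof}
The terms in Definition~\ref{inner} are the rotations $\rot^j(v\beta w\alpha)$ for $0\leq j\leq p$, so the sum telescopes to~\eqref{cholee}. Strict unitality gives $\hb(1\otimes z)=(1-\rot)z-1\otimes\hd z$. Since $\psi_1$ is reduced, $\psi_0\hb(1\otimes z)=\psi_1\sB(1\otimes z)=0$. Hence $\theta(z)=\tau(\hd z)=\tau\fm(z)$.
\end{proof}

\subsection{Transgression}
Fix $x\in\cA$ of degree $1$ and positive valuation, and let $r$ be a scalar variable. Put
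\[
E=\sum_{k\geq0}(rx)^{\otimes k},\qquad F=\fm(E),\qquad [a_1|\cdots|a_k]=Ea_1E\cdots Ea_kE .
\]
Then $x$ and $E$ are even, and $F$ is odd. Modulo terms of any given valuation these are polynomials in $r$, so they can be differentiated and integrated formally. A dot denotes $d/dr$. The $(p,q,k)$ term of~\eqref{potential} occurs in $\theta[F|x]$ with the factor $r^{p+q+k}$ in place of the fraction, so
\begin{equation}\label{integral}
\Phi'(x)=\int_0^1\theta[F|x]\,dr .
\end{equation}

\begin{lemma}\label{key}
The chain $\frac{d}{dr}[F|F]+2\,\hd[F|x]$ lies in the image of $\sN$.
\end{lemma}

\begin{proof}
We have $\dot E=[x]$ and $\hd E=[F]$. Applying $\fm$ gives $\fm[x]=\dot F$ and $\fm[F]=0$. Put $a=\fm[F|x]$. Sort the terms of $\hd[F|x]$ according to whether $\fm$ absorbs both displayed letters, one of them, or neither:
\[
\hd[F|x]=[a]-[F|\dot F]+\bigl([F|F|x]-[F|F|x]-[F|x|F]\bigr).
\]
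The Leibniz rule gives
\[
\tfrac{d}{dr}[F|F]=[\dot F|F]+[F|\dot F]+[x|F|F]+[F|x|F]+[F|F|x].
\]
The chain in question is therefore
\[
2[a]+\bigl([\dot F|F]-[F|\dot F]\bigr)+\bigl([x|F|F]-[F|x|F]+[F|F|x]\bigr),
\]
which is $\sN\bigl(2aE+\dot FEFE+xEFEFE\bigr)$.
\end{proof}

Now let $\rho_{\pm1}\colon\wt\cA\to\cA_{\pm1}$ be linear maps of $A_\infty$-algebras that commute with all the $\fm_k$. For functions $u_{\pm1}$ on $\cA_{\pm1}$, or on words in them, write $\Delta u=u_1\circ\rho_1-u_{-1}\circ\rho_{-1}$.

\begin{corollary}\label{transgression}
Suppose that functionals $\theta_{\pm1}$ and $\wt\theta$ vanish on the image of $\sN$ and satisfy $\wt\theta\hd=-\Delta\theta$ on nonempty words. Let $x\in\wt\cA$ be a weak bounding cochain with $\wt\theta[1|1]=0$. Then
\[
\Delta\Phi'(x)=-\tfrac12\wt\theta(\wt\fm_0\otimes\wt\fm_0).
\]
\end{corollary}

\begin{proof}
By~\eqref{integral} and Lemma~\ref{key},
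\[
\Delta\Phi'(x)=-\int_0^1\wt\theta\hd[F|x]\,dr=\tfrac12\wt\theta[F|F]\Big|_{r=0}^{r=1}.
\]
The chain $[F|F]$ equals $c^2[1|1]$ at $r=1$ and $\wt\fm_0\otimes\wt\fm_0$ at $r=0$.
\end{proof}

\section{Lagrangian Floer theory}\label{floer}
We recall the setting of~\cite[\S3]{H}, and introduce notation that keeps track of boundary strata and their signs.

\subsection{Pearly trees}
Let $L$ be a closed connected spin Lagrangian in a closed connected symplectic manifold $(M^{2n},\omega)$, with a rank one local system over $\Bbbk$. Let $Y$ be either $L$ or the cylinder $L\times[-1,1]$.

On $L$ we choose a tame almost complex structure, Morse--Smale pairs on $L$ and $M$ with one local minimum and one local maximum, and a bulk parameter $\gamma$. The last is a Morse cocycle on $M$ of degree $2$ and positive valuation. On the cylinder we choose a path $\{J_t\}$, Morse--Smale pairs on $L\times[-1,1]$ and $M\times[-1,1]$, and a bulk parameter, all restricting to such data at $t=\pm1$. The gradient flow is tangent to the ends and runs from them to the middle slice, which contains the only local maximum. A disk in the cylinder is a pair $(u,t)$ in which $u$ is $J_t$-holomorphic. Tildes mark objects on the cylinder when the distinction matters.

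A \emph{pearly tree} is a rooted ribbon tree with a stable disk at each vertex and a flow line in $Y$, directed towards the root, along each edge. Inputs are flow lines out of critical points, and the root may have an output. Interior marked points are constrained by $\gamma$. A rigid tree of class $\beta$ with $\ell$ interior points is counted with its sign and the weight $\hol(\partial\beta)T^{\omega(\beta)}e^{\mu(\beta)/2}/\ell!$. We treat spheres and flow lines in $M$ as part of the disk that carries them. They contribute no boundary terms at a stable disk, since sphere bubbling has codimension two and $d\gamma=0$.

\begin{assumption}\label{regularity}
The following moduli spaces are regular on every stratum and compactify to orbifolds with boundary of the expected dimension:
\begin{itemize}
\item trees with an output, in virtual dimension at most $1$;
\item trees with no inputs and no output, in virtual dimension at most $0$ on $L$ and at most $1$ on the cylinder;
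\item spheres with a marked point on $L\times[-1,1]$, in virtual dimension at most $0$.
\end{itemize}
The perturbations of the Morse function along the edges are coherent. That is, they are unchanged by contracting an edge of length zero or by erasing an output, and on a broken tree they are those of its pieces.
\end{assumption}

Counting trees with an output makes the Morse complex $\cA=CM^*(Y;R)$ a strictly unital gapped filtered $A_\infty$-algebra. This standard construction (see~\cite{BC07,FOOO08} and~\cite[\S3]{H}) is needed to state the theorem, and we take it as given. A tree whose output lies over $t=\pm1$ is contained in that end. The restrictions $\rho_{\pm1}\colon\wt\cA\to\cA_{\pm1}$ therefore commute with all the $\fm_k$.

Let $d$ be the Morse differential, and let $\tau\colon\cA\to R$ be the coefficient of the maximum. This is evaluation on the fundamental chain of $Y$. With the appropriate orientation of the cylinder, Stokes' formula reads
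\begin{equation}\label{morsestokes}
\tau_{\pm1}d=0,\qquad \wt\tau d=\Delta\tau .
\end{equation}

\subsection{Branches}
A \emph{branch} is a combinatorial type of pearly tree, possibly with boundary nodes, that has one free end in $Y$. Branches are built by three rules.
\begin{itemize}
\item $\fin(a)$ is a half-infinite flow line out of the critical point $a$.
\item $\fv_k(\xi_1,\ldots,\xi_k)$, for $k\geq0$, is a stable disk with $k+1$ boundary points. The zeroth is free, and the others are attached to the free ends of the $\xi_j$. We sum over classes and numbers of interior points, with the weights above.
\item $\fh\xi$, for $\xi$ ending on a disk, extends $\xi$ by a flow line of arbitrary length.
\end{itemize}
We take formal $R$-linear combinations of branches, graded by the virtual codimension of the free end. Then $\fin$ is even, while $\fv_k$ and $\fh$ are odd.

There are two ways to obtain a count. We write $\fp\xi\in\cA$ for the count of rigid trees formed by attaching an output to $\xi$. We write $\langle\xi,\eta\rangle\in R$ for the count of rigid trees formed by joining the free ends of $\xi$ and $\eta$. Such a tree is rooted at the junction. The root is the possibly nodal disk containing the junction, or a constant disk if two flow lines meet there.

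All these moduli spaces are fiber products. We orient them as the corresponding composites of operations on forms in~\cite{ST22}, with $\langle\xi,\eta\rangle$ corresponding to $(-1)^{|\xi|}\int_Y\xi\wedge\eta$. We use the following standard facts about gluing and orientations. For disks they are in~\cite[Chapter~8]{FOOO}, \cite[\S4]{F11} and~\cite[\S\S2--4]{ST22}, and for flow lines in~\cite{HL01}. The signs come from pointwise comparisons of orientations, so they hold at every regular configuration without submersivity.

\smallskip
\noindent\emph{Degenerations.} The signed sum $d\xi$ of the codimension one degenerations of a branch, away from the ends of the cylinder, is given by
\begin{gather}
d\,\fin(a)=\fin(da),\qquad d\,\fh\xi=\fin\fp\xi-\xi-\fh\,d\xi,\label{edge}\\
d\,\fv_k(\xi_1,\ldots,\xi_k)=-\sum\pm\fv_k(\ldots,d\xi_i,\ldots)-\sum\pm\fv_{k-j+1}(\ldots,\fv_j(\ldots),\ldots),\label{disk}
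\end{gather}
with Koszul signs. The term $\fin\fp\xi$ is a broken edge, the term $-\xi$ is an edge of length zero, and the last sum is disk bubbling.

\smallskip
\noindent\emph{Symmetry.} Relabeling the boundary points of the root gives
\begin{equation}\label{symmetry}
\begin{gathered}
\langle\xi,\eta\rangle=-(-1)^{|\xi|'|\eta|'}\langle\eta,\xi\rangle,\\
\langle\fv_k(\xi_1,\ldots,\xi_k),\xi_0\rangle=\pm\langle\fv_k(\xi_0,\ldots,\xi_{k-1}),\xi_k\rangle,
\end{gathered}
\end{equation}
again with the Koszul sign. No edge changes direction here, so this is not a cyclic symmetry of the $\fm_k$.

\smallskip
\noindent\emph{Boundaries.} On the cylinder, when the one-dimensional spaces formed by joining $\xi$ and $\eta$ are regular, their boundaries give
\begin{equation}\label{stokes}
\Delta\langle\xi,\eta\rangle=-\langle d\xi,\eta\rangle-(-1)^{|\xi|'}\langle\xi,d\eta\rangle .
\end{equation}
A disk with no boundary marked points can split into an unordered pair of disks, or its boundary can collapse. Let $\fv_{-1}$ count rigid disks of this kind. Let $\GW$ count rigid spheres with one marked point on $L\times[-1,1]$ and the others on the bulk parameter. Then
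\begin{equation}\label{spheres}
\Delta\fv_{-1}+\GW=\tfrac12\langle\fv_0,\fv_0\rangle .
\end{equation}
This also fixes our conventions for the overall signs of $\fv_{-1}$ and $\GW$.

\smallskip
For a word $z$, let $\ff(z)$ be the sum of all branches with inputs $z$ and no nodes, and let $\fg(z)$ be the sum of those that end on a disk. Extend $\fin$ and the Morse differential by zero to words of length other than one. By definition,
\begin{equation}\label{recursion}
\ff=\fin+\fh\fg,\qquad
\fg(z)=\sum_{k\geq0}\ \sum_{z=z_1\cdots z_k}\fv_k\bigl(\ff(z_1),\ldots,\ff(z_k)\bigr),\qquad
\fm=d+\fp\fg .
\end{equation}
The sums converge by stability and Gromov compactness. The next lemma expresses the usual cancellation of nodes against internal edges of length zero.

\begin{lemma}\label{branches}
We have $d\ff+\fg=\ff\hd$ and $d\fg=-\fg\hd$.
\end{lemma}

\begin{proof}
For an odd map $u$ from words to branches, let $\fv\{u\}$ be the sum defining $\fg$ with one $\ff$ replaced by $u$, in all ways and with Koszul signs. Then $\fv\{\ff\hd\}=\fg\hd$, and~\eqref{disk} says that $d\fg=-\fv\{d\ff+\fg\}$. Setting $D=d\ff+\fg-\ff\hd$, we get $d\fg=-\fg\hd-\fv\{D\}$. By~\eqref{edge} and~\eqref{recursion},
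\[
d\ff+\fg=\fin\fm-\fh\,d\fg=\ff\hd+\fh\fv\{D\}.
\]
Thus $D=\fh\fv\{D\}$. The operation on the right adds at least one disk, so $D=0$ by induction on the number of disks.
\end{proof}

\section{The open-closed trace}\label{trace}
In~\cite[\S\S4--5]{H}, the inner product is induced by the point class component of the cyclic open-closed map $(\mathcal{OC}_m)_{m\geq0}$. We first observe that this component is just $\tau$.

The map $\mathcal{OC}_m$ counts trees with at least one input, whose root carries an interior output point and $m$ auxiliary points. For the point class component, all conditions on these points are open. Neither the almost complex structure nor the Morse data depend on their positions, so moving them produces further solutions. A rigid tree must therefore have $m=0$ and a constant root with one boundary point and no bulk points. The edge at this root cannot be finite, since its length could be varied. What remains is one half-infinite flow line with a free end, which is rigid exactly when it starts at the maximum. We orient this configuration positively.

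In view of Lemma~\ref{match}, the inner product induced by this trace on $L$ is that of $\tau\fm$. We define it directly, so no cyclic cocycle has to be constructed. On nonempty words, for both choices of $Y$, set
\begin{equation}\label{theta}
\theta=\tau\circ(\fm-d).
\end{equation}
On $L$ this equals $\tau\fm$ by~\eqref{morsestokes}.

\begin{lemma}\label{top}
We have $\theta(z)=\sum\langle\ff(z'),\ff(z'')\rangle$, summed over the decompositions $z=z'z''$ into two nonempty words. Moreover, $\theta\sN=0$ and $\wt\theta\hd=-\Delta\theta$.
\end{lemma}

\begin{proof}
The number $\theta(z)=\tau\fp\fg(z)$ counts trees whose output point lies in the stable manifold of the maximum, which is open. If the root is stable without its output point, that point can slide along the boundary, and the tree is not rigid. Since $z$ is nonempty, the only other possibility is a constant root with two inputs and no interior points. Conversely, a rigid junction of two branches flows to the maximum, as otherwise it would give a tree of negative virtual dimension. This proves the formula with empty subwords allowed. The two terms with an empty subword cancel by~\eqref{symmetry}, because $\ff(\emptyset)$ is even.

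In $\theta\sN z$, the term given by a decomposition $z'z''$ of one rotation of $z$ cancels the term given by the rotation $z''z'$, again by~\eqref{symmetry}. Finally, the length one part of $\hd z$ is $\fm(z)$. So $\fm\hd=0$ and~\eqref{morsestokes} give
\[
\wt\theta(\hd z)=-\wt\tau\bigl(d\,\wt\fm(z)\bigr)=-\Delta\tau\bigl(\wt\fm(z)\bigr)=-\Delta\theta(z).\qedhere
\]
\end{proof}

\section{The open Gromov--Witten potential}\label{ogw}
It remains to define the constant term and to compute its variation.

\subsection{Inhomogeneous terms}
Let $y=\ff(\emptyset)$ be the sum of the branches without inputs or nodes that end in a flow line. Put $V_k=\fv_k(y,\ldots,y)$ and $V=\sum_{k\geq0}V_k=\fg(\emptyset)$. Then $y$ is even, while $V_k$ and $dy$ are odd. We have $\hd\emptyset=\fm_0$ and $\hd\fm_0=0$, so Lemma~\ref{branches} gives
\begin{equation}\label{curvature}
dy+V=\ff(\fm_0),\qquad d(dy)=d\ff(\fm_0)-dV=-\fg(\fm_0)+\fg(\fm_0)=0 .
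\end{equation}

The trees of inhomogeneous type in~\cite[\S5.1]{H} are the rooted trees with no inputs and no output. The number $\langle V_k,y\rangle$ counts those with $k+1$ edges at the root, one of which is distinguished. The plain orbifold count of these trees is therefore
\[
\fn=\fv_{-1}+\sum_{k\geq0}\frac{1}{k+1}\langle V_k,y\rangle .
\]

\begin{definition}\label{constant}
The \emph{inhomogeneous term} is $\fm_{-1}=\fn+\frac12\langle dy,y\rangle$. The \emph{open Gromov--Witten potential} is $\Phi=\fm_{-1}+\Phi'$, where $\Phi'$ is the potential of~\eqref{theta}.
\end{definition}

Thus $\fm_{-1}$ is Fukaya's potential evaluated on $y$. As in the de Rham model, the term containing $d$ stands for the unstable constant disk with two boundary points. By~\eqref{curvature}, $\fm_{-1}$ is also the count of rooted trees in which a root with $j$ edges has multiplicity $1-j/2$, plus the term $\frac12\langle\ff(\fm_0),y\rangle$. These multiplicities add up to $1$ over the vertices of any tree. Weights of this form also appear in Chen's work~\cite{Che22}.

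\begin{lemma}\label{square}
We have $\Delta\fm_{-1}+\GW=\frac12\wt\theta(\wt\fm_0\otimes\wt\fm_0)$.
\end{lemma}

\begin{proof}
We work on the cylinder and apply~\eqref{stokes} with $\eta=y$. For $\xi=V_k$ the moduli spaces consist of trees with no inputs or output. For $\xi=\ff(\wt\fm_0)$ they consist of trees with one input, a constant root, and output at the maximum. Both are covered by Assumption~\ref{regularity}. By~\eqref{curvature}, we may then also take $\xi=dy$.

For $\xi=V_k$, expand $dV_k$ by~\eqref{disk}, and rotate the odd entry of each term into the last place by~\eqref{symmetry}. No signs arise, since $y$ is even. We obtain
\[
\Delta\langle V_k,y\rangle=(k+1)\langle V_k,dy\rangle+\sum_{i+j=k+1}i\,\langle V_i,V_j\rangle .
\]
The pairing is symmetric on odd elements, so the factor $i$ may be replaced by $(k+1)/2$. Divide by $k+1$, sum over $k\geq0$, and add~\eqref{spheres}, which supplies the term $i=j=0$. The result is
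\[
\Delta\fn+\GW=\langle V,dy\rangle+\tfrac12\langle V,V\rangle .
\]
For $\xi=dy$ we get $\Delta\langle dy,y\rangle=\langle dy,dy\rangle$. Adding half of this completes the square:
\[
\Delta\fm_{-1}+\GW=\tfrac12\langle dy+V,dy+V\rangle=\tfrac12\langle\ff(\wt\fm_0),\ff(\wt\fm_0)\rangle .
\]
By Lemma~\ref{top}, the right side is $\frac12\wt\theta(\wt\fm_0\otimes\wt\fm_0)$.
\end{proof}

\subsection{Wall-crossing}
As in~\cite[\S5.2]{H}, two pairs $(b_{\pm1},\gamma_{\pm1})$ are \emph{gauge-equivalent} if they are the restrictions of a weak bounding cochain $\wt b\in\wt\cA$ and of the bulk parameter defining $\wt\cA$.

\begin{theorem}[Wall-crossing formula]\label{main}
Let $\Bbbk$ be a field of characteristic zero. Suppose that the path $\{J_t\}_{t\in[-1,1]}$ and the Morse data satisfy Assumption~\ref{regularity}. If $(b_{-1},\gamma_{-1})$ and $(b_1,\gamma_1)$ are gauge-equivalent, then the potentials at the two ends satisfy
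\[
\Phi_{-1}(b_{-1})=\Phi_1(b_1)+\GW .
\]
\end{theorem}

\begin{proof}
Take $x=\wt b$. Strict unitality gives $\wt\theta[1|1]=\wt\tau(\wt\fm_2(1,1))=\wt\tau(1)$. This vanishes because the unit is a sum of minima. Lemma~\ref{top} supplies the other hypotheses of Corollary~\ref{transgression}, so
\[
\Phi'_1(b_1)-\Phi'_{-1}(b_{-1})=-\tfrac12\wt\theta(\wt\fm_0\otimes\wt\fm_0).
\]
Adding Lemma~\ref{square} gives $\Phi_1(b_1)-\Phi_{-1}(b_{-1})+\GW=0$.
\end{proof}

\section{Comparison with Haney's conventions}\label{comparison}
This section is not needed for Theorem~\ref{main}. It shows that our two choices lose nothing.

In~\cite{H} the inner product comes from an unspecified representative of a negative cyclic cohomology class. The proof there uses a cochain on the cylinder that relates the representatives at the ends, together with the normalization $\wt\phi_{0,0}=\wt\tau\wt\fm_2$. These properties suffice for our proof too.

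\begin{corollary}
Let $\psi^{\pm1}$ be reduced negative cyclic cocycles on $\cA_{\pm1}$. Suppose that reduced functionals on the cylinder satisfy $\wt\psi_0\hb-\wt\psi_1\sB=-\Delta\psi_0$, and that the inner product of $\wt\psi_0$ has $\wt\phi_{0,0}=\wt\tau\wt\fm_2$. Then Theorem~\ref{main} holds for the inner products of $\psi^{\pm1}$.
\end{corollary}

\begin{proof}
Use $\theta=\psi_0(1-\rot)$, as in Lemma~\ref{match}. The standard identities $\hb(1-\rot)=(1-\rot)\hd$ and $\sB(1-\rot)=0$ give $\wt\theta\hd=-\Delta\theta$. Each word in $[1|1]$ contains two units, so $\wt\theta[1|1]=0$. Hence Corollary~\ref{transgression} applies. By the normalization, $\wt\theta(\wt\fm_0\otimes\wt\fm_0)$ has the same value as before.
\end{proof}

Some normalization is needed. Adding a reduced coboundary $\chi\hb$ to $\psi_0$ adds $\chi(1-\rot)\hd$ to $\theta$. By Lemma~\ref{key}, this shifts $\Phi'$ on weak bounding cochains by $\chi(\fm_0\otimes\fm_0)$.

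The computation of $\Delta\Phi'$ does not involve the constant term. So a constant term satisfies the wall-crossing formula along a gauge equivalence if and only if it satisfies Lemma~\ref{square}. Any such term differs from ours by a quantity that takes the same value at both ends. The plain count $\fn$ is not such a term.

\begin{remark}
Let $L=S^3$ in the quadric threefold, with perfect Morse functions. Take $\gamma=t_0\gamma_0+t_1\gamma_1$, where $|t_i|=0$ and the $\gamma_i$ represent the hyperplane class. Then $\wt\fm_0=0$ for degree reasons, so we may take $\wt b=0$. Consider the coefficient of $t_0t_1$ at energy zero. The cycles $\gamma_i$ meet $L$ in disjoint $1$-cycles $K_i$. The only rigid trees consist of two constant disks, one on each $K_i$, joined by a flow line. Each of the two choices of root contributes the linking number of $K_0$ and $K_1$, up to a common sign. So $\fn$ counts this number twice, while $\fm_{-1}$ counts it once. Pushing the surface $\gamma_0\cap\gamma_1$ once across $L$ changes the linking number by $\pm1$ and contributes one constant sphere to $\GW$. Thus the formula fails with $\fn$ in place of $\fm_{-1}$.
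\end{remark}

\appendix
\section{Regularity hypotheses}\label{app}
The three families in Assumption~\ref{regularity} are among those assumed regular in~\cite[Appendix~A]{H}. The assumptions made there on open-closed trees are used here only in dimension zero, to identify the trace in Section~\ref{trace}. We do not revisit the question of which Lagrangians satisfy these hypotheses.

Coherence is not listed separately in~\cite{H}. There the Morse functions are attached to the edges of a tree, independently of lengths and conformal structures. Boundary strata of different moduli spaces are then identified with one another, both in the $A_\infty$-relations and in the study of the open-closed map. For such functions, coherence is what these identifications require.

Our proof also allows perturbations that depend on the edge lengths, and finite weighted families of perturbations, which are appropriate when a tree has automorphisms. All that matters is that they depend only on the rooted metric tree left after contracting edges of length zero and erasing the output, and that they are compatible with breaking. For an open-closed tree, erasing the output includes forgetting the auxiliary points. If this leaves a constant root with one edge and no interior points, that root and edge are erased as well.

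\end{document}
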